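\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Property D and bounded torsion-free type]{Domains with property D and integrally closed domains of bounded torsion-free type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine all integral domains over which every torsion-free module of finite rank is a direct sum of modules of rank one. We also determine all integrally closed domains over which the indecomposable torsion-free modules of finite rank have bounded rank. The bound is then at most $5$, and at most $4$ for valuation domains; both values occur.
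\end{abstract}
\maketitle

For an integral domain $R$ with quotient field $Q$, let $\fr(R)$ be the supremum of the ranks of the indecomposable torsion-free $R$-modules of finite rank. The domain has \textit{property D} if $\fr(R)=1$, and we call it \textit{of bounded torsion-free type} if $\fr(R)<\infty$. Kaplansky \cite{Kap} proved two decomposition theorems for valuation domains: finitely generated modules over an almost maximal one are direct sums of cyclic modules, and a maximal one has property D. Couchot \cite{Cou05} established the converse of the first theorem in the bounded form conjectured by V\'amos. We are concerned with the two problems which arose from the second theorem.

The first problem, due to Matlis, is to find all domains with property D. He showed that the noetherian ones are the complete local domains whose ideals are generated by two elements, and that the integrally closed ones are the intersections of at most two maximal valuation domains \cite{Mat1,Mat2,Mat3}. To our knowledge the general case has remained open.

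The second problem, due to V\'amos \cite{Vam}, is to find the valuation domains of bounded torsion-free type. For a valuation domain $R$ let $d(R)$ be the rank of a maximal immediate extension of $R$. V\'amos showed that for $\mathbb Q$-algebras and for non-henselian valuation domains the answer is $d(R)\le 2$. For discrete valuation domains of rank one it is $d(R)\le 3$, by work of Lady \cite{Lad}, Zanardo \cite{Zan}, and Arnold and Dugas \cite{ArDu}. Couchot \cite{Cou10} proved that $d(R)\le 2$ is always sufficient, and that $d(R)\le 3$ is necessary if $R$ is almost maximal.

We solve the first problem in theorem~\ref{T:D}. We solve the second, for all integrally closed domains, in theorem~\ref{T:bounded}. The starting point is the following theorem. Its first part is \cite[Theorem 3]{Vam}. Its second part is \cite[Theorem 1.7]{Cou10}, and rests on the last corollary of \cite{Cou05}.

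\begin{theorem}\label{T:known} Let $R$ be a valuation domain.
\begin{enumerate}
\item $d(R)\le\fr(R)$.
\item If $d(R)<\infty$, there are prime ideals $0=P_0\subset\dots\subset P_m$, with $P_m$ maximal, such that each $R_{P_i}/P_{i-1}$ is almost maximal. Moreover $d(R)=\prod_i d(R_{P_i}/P_{i-1})$.
\end{enumerate}
\end{theorem}

The completion of an almost maximal valuation domain is a maximal immediate extension of it. If $P\neq 0$ is prime, $R$ is (almost) maximal if and only if $R/P$ is maximal and $R_P$ is (almost) maximal \cite[Proposition 1.2]{Cou10}. So the chain in (2) may be refined at will, and $d(R)=d(R_P)d(R/P)$ for every prime $P$.

For a semilocal Pr\"ufer domain we put $d(R)=\sum d(R_{\mathfrak m})$, the sum being over the maximal ideals. A field counts as a maximal valuation domain. Both problems will be reduced to the next two propositions.

\begin{proposition}\label{P:local} A domain $R$ is local and has property D if and only if $Q$ is a linearly compact $R$-module and every finitely generated ideal of $R$ is generated by two elements.
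\end{proposition}

\begin{proposition}\label{P:prufer} Let $R$ be a semilocal Pr\"ufer domain with $d(R)<\infty$. Then:
\begin{enumerate}
\item $\fr(R)=1$ if $d(R)=1$, or if $d(R)=2$ and $R$ is not local.
\item $\fr(R)=2$ if $d(R)=2$ and $R$ is local.
\item $\fr(R)=3$ if $d(R)=3$.
\item $\fr(R)=4$ if $d(R_P)=d(R/P)=2$ for some prime $P$ contained in every maximal ideal.
\item $\fr(R)=5$ if $R$ is the intersection of four pairwise incomparable maximal valuation domains $B_1,\dots,B_4$ of $Q$ such that the rings $B_1B_2$ and $B_3B_4$ are incomparable.
\end{enumerate}
In all other cases $\fr(R)=\infty$.
\end{proposition}

Note that $d(R)=4$ in cases (4) and (5).

Linear compactness refers to the discrete topology: every family of cosets of submodules with the finite intersection property has a common element. It passes to submodules and to finite direct sums, and a linearly compact domain is local \cite{Zel}. A valuation domain is maximal if and only if its quotient field is linearly compact. Such a domain is henselian; its torsion-free modules of finite rank are direct sums of modules of rank one, and their pure submodules are summands (see \cite{Kap,FuSa}). An intersection of finitely many pairwise incomparable valuation domains of a field is a Pr\"ufer domain, whose localizations at maximal ideals are the given rings.

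A submodule of a finite-dimensional vector space is \textit{full} if it spans that space. If $S$ is an overring of $R$, then $R$-linear maps between torsion-free $S$-modules are $S$-linear. Hence $\fr(S)\le\fr(R)$.

\bigskip
For the next two lemmas we assume that $Q$ is linearly compact over $R$ and that the finitely generated ideals of $R$ are generated by two elements. The latter condition goes back to Bass \cite{Bas}; see Rush \cite{Rus} for non-noetherian rings. Let $W$ be the integral closure of $R$.

\begin{lemma}\label{L:W} The following hold.
\begin{enumerate}
\item $R$ is local and $W$ is a maximal valuation domain.
\item The $R$-module $W/R$ is uniserial.
\item Let $f$ be a linear form on $Q^n$ and $(N_i)$ a downward directed family of $R$-submodules of $Q^n$. If each $N_i$ contains an $x$ such that $f(x)$ is a unit of $W$, then so does $\bigcap N_i$.
\end{enumerate}
\end{lemma}
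\emph{Proof.} (1) Every overring of $R$ is a linearly compact domain, hence local. So any two valuation overrings are comparable, and the intersection $W$ of all of them is a valuation domain. It is maximal because $Q$ is linearly compact over $W$.

(2) Let $\mathfrak m$ be the maximal ideal of $R$, let $w,w'\in W$ and put $I=R+Rw+Rw'$. Then $\dim I/\mathfrak mI\le2$, and $1\notin\mathfrak mI$ because $\mathfrak mW\ne W$. By Nakayama's lemma $I=R+Rw$ or $I=R+Rw'$.

(3) By (2) the residue field of $W$ has dimension at most $2$ over $R/\mathfrak m$. The images in it of the modules $f(N_i)\cap W$ form a downward directed family of non-zero subspaces, so they share an element $\xi\neq0$. The sets $\{x\in N_i\mid f(x)\in W\text{ has residue }\xi\}$ are cosets with the finite intersection property. Any common element will do. \qed

\bigskip
Let $v$ be the valuation of $W$. For $J\subseteq Q$ we write $v(J)$ for the set of values of the non-zero elements of $J$.

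\begin{lemma}\label{L:chain} Let $J$ be a non-zero $R$-submodule of $Q$. There is a well-ordered family $(a_i)$ of non-zero elements of $Q$ such that $v(a_i)\in v(J)$, $a_i\in Ra_j$ for $i<j$, and $WJ=\bigcup Wa_i$.
\end{lemma}
\emph{Proof.} We first claim that if $0<\gamma<\delta$ are values, then one of $\gamma$, $\delta$, $\delta-\gamma$ lies in $v(R)$. Suppose not. If $v(u)=\gamma<v(z)$, then $u\notin R+Rz$, since $u=s+rz$ would give $v(s)=\gamma$. Hence $z\in R+Ru$ by lemma~\ref{L:W}(2). Now take $v(u)=\gamma$ and $v(z)=\delta$, and write $z=s+ru$ with $r,s\in R$. Neither $s$ nor $ru$ has value $\delta$, so $v(s)=v(ru)<\delta$. Then $v(s/r)=\gamma<v(z/r)$, whence $z/r\in R+R(s/r)$. This gives $z\in R$, a contradiction.

If $v(J)$ has a least element, a single $a_i$ suffices. Otherwise choose a strictly decreasing coinitial family $(\gamma_i)_{i<\kappa}$ in $v(J)$, with $\kappa$ an infinite regular cardinal. Call a pair $i<j$ bad if $\gamma_i-\gamma_j\notin v(R)$. By the claim no three indices are pairwise bad. If some index has an unbounded set of bad partners, this set contains no bad pair. If not, the regularity of $\kappa$ allows us to choose recursively an unbounded set without bad pairs. So we may assume that no pair is bad.

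We construct the $a_j$ recursively, with $v(a_j)=\gamma_j$. Take $b$ of value $\gamma_j$. The modules $N_i=\{x\in Q\mid xa_i/b\in R\}$, $i<j$, form a decreasing chain. Each contains a unit of $W$, because $v(a_i/b)\in v(R)$. By lemma~\ref{L:W}(3) they contain a common unit $x$, and we put $a_j=b/x$. \qed

\bigskip
\emph{Proof of proposition~\ref{P:local}.} Assume that the two conditions hold. Then $R$ is local by lemma~\ref{L:W}. Let $M$ be a full submodule of $V=Q^n$, $n\geq1$. We shall find a summand of rank one. Write $WM=\bigoplus_j I_ju_j$, where $(u_j)$ is a basis of $V$ with dual basis $(f_j)$.

We first arrange that
\begin{equation}\label{E:basis}
I_ju_j=W(M\cap Qu_j)\quad\text{for every }j.
\end{equation}
Fix $j$, and let $(a_i)$ be given by lemma~\ref{L:chain} for $J=f_j(M)$, so that $I_j=\bigcup Wa_i$. The modules $a_i^{-1}M$ decrease. Each contains an $x$ such that $f_j(x)$ is a unit of $W$, since $v(a_i)\in v(J)$. By lemma~\ref{L:W}(3) there is such an $x$ with $a_ix\in M$ for all $i$. Then $WM=I_jx\oplus\bigoplus_{l\ne j}I_lu_l$, and we replace $u_j$ by $x$. Doing this for each $j$ in turn gives \eqref{E:basis}.

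For a finite subset $F$ of $M$ put
\[C_j(F)=\{x\in V\mid f_j(x)=1\text{ and }f_j(y)x\in M\text{ for all }y\in F\}.\]
We claim that some $C_j(F)$ is not empty. We may assume $F\ne\emptyset$. By \eqref{E:basis} there are non-zero $u'_l=b_lu_l\in M$ such that each $y\in F$ has the form $\sum_l w_{y,l}u'_l$ with $w_{y,l}\in W$. Since $W/R$ is uniserial, one of these coefficients, say $w=w_{z,j}$, is such that $R+Rw$ contains all the others. Write $w_{z,l}=s_l+r_lw$ with $r_l,s_l\in R$, $r_j=1$ and $s_j=0$, and put $x'=\sum r_lu'_l$. Both $x'$ and $wx'=z-\sum s_lu'_l$ belong to $M$. So $w_{y,j}x'\in M$ for every $y\in F$, which means that $x'/b_j\in C_j(F)$.

There is one $j$ for which all the $C_j(F)$ are non-empty; otherwise the union of $n$ finite sets would contradict the claim. These sets are cosets with the finite intersection property, so they have a common element $x$. Then $y\mapsto f_j(y)x$ is an idempotent endomorphism of $M$ of rank one.

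Conversely, let $R$ be a local domain with property D and with maximal ideal $\mathfrak m\ne0$. The two-generator property follows by an argument of Bass \cite{Bas}. If it fails, some ideal is minimally generated by three elements $a_1,a_2,a_3$. The module $R^3/(R^3\cap Q(a_1,a_2,a_3))$ is a direct sum of two non-zero modules. As it has three generators, one of them is cyclic, hence free. This yields a relation $\sum r_ia_i=0$ in which some $r_i$ is a unit, a contradiction.

Let $\omega$ be maximal among the submodules of $Q$ which contain $\mathfrak m$ but not $1$. It is not the intersection of two strictly larger submodules. Consider an extension $0\to\omega\to M\to J\to0$ with $0\neq J\subseteq Q$. We may write $M=N_1\oplus N_2\subseteq Q^2$, the first map being $a\mapsto(ac_1,ac_2)$. Since $J$ is torsion-free, $\omega$ is the intersection of the $c_i^{-1}N_i$ with $c_i\neq0$. So it equals one of them, and the extension splits. Thus $\Ext^1_R(J,\omega)=0$, and every homomorphism $J\to Q/\omega$ is induced by multiplication by an element of $Q$.

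By Baer's criterion $Q/\omega$ is injective. It contains $R/\mathfrak m$, so it is a cogenerator. Therefore, if $I$ is a submodule of $Q$ and $b\in Q\setminus I$, there is $c\in Q$ with $cI\subseteq\omega$ and $cb\notin\omega$. In other words $I=(\omega:(\omega:I))$, residuals being taken in $Q$.

Let $(a_i+I_i)$ be a downward directed family of cosets in $Q$, and put $J=\bigcup(\omega:I_i)$. Sending $y\in(\omega:I_i)$ to $ya_i+\omega$ gives a well-defined homomorphism $J\to Q/\omega$. It is induced by some $a\in Q$. Then $a-a_i\in(\omega:(\omega:I_i))=I_i$ for all $i$. Hence $Q$ is linearly compact. \qed

\bigskip
We turn to proposition~\ref{P:prufer}. A \textit{pair} $(M,X)$ over $R$ consists of a full submodule $M$ of a $Q$-vector space $V$ and a subspace $X$ of $V$. Its \textit{type} is $(\dim V/X,\dim X)$. Morphisms must respect both $M$ and $X$, and modules are identified with the pairs having $X=0$. Let $\Delta(R)$ be the set of types of indecomposable pairs. It contains $(1,0)$ and $(0,1)$.

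Let $W$ be a maximal valuation domain with maximal ideal $P\neq0$, let $D$ be a domain with quotient field $k=W/P$, and let $O$ be the inverse image of $D$ in $W$. A \textit{lift} of a pair $(H,X)$ over $D$, with $H$ full in $k^n$, is a pair $(L,Z)$ over $O$ in which $L$ is the inverse image of $H$ in $W^n$ and $Z\cap W^n$ has image $X$ in $k^n$. For modules, the idea of the next lemma is in \cite{Vam}.

\begin{lemma}\label{L:lift} A pair over $D$ and any lift of it have summands of the same types. Every indecomposable pair over $O$ of rank $>1$ is isomorphic to a lift. Consequently $\Delta(O)=\Delta(D)$ and $\fr(O)=\fr(D)$.
\end{lemma}
\emph{Proof.} For a lift we have $WL=W^n$ and $H=L/PL$. So a decomposition of $(L,Z)$ induces one of $(H,X)$ with the same types. Conversely, given a decomposition of $(H,X)$, choose in the span of each summand a basis containing a basis of its part of $X$. Lift these vectors to $W^n$, those of $X$ being lifted to $Z\cap W^n$. The resulting basis of $W^n$ decomposes $(L,Z)$.

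Now let $(L,Z)$ be indecomposable of rank $>1$. Since $Z\cap WL$ is pure in $WL$, we can write $WL=\bigoplus I_ju_j$ with $Z$ spanned by some of the $u_j$. We have $PWL=PL\subseteq L$. If $I_j$ were not principal, then $I_ju_j=PI_ju_j$ would lie in $L$ and would give a summand of the pair. So $WL$ is free, and $(L,Z)$ is a lift. \qed

\begin{lemma}\label{L:quad} Let $O$ be a maximal valuation domain with quotient field $F$, let $L$ be a full $O$-submodule of an $F$-vector space $Y$, and let $\theta\in\End_F(Y)$ satisfy a quadratic equation over $F$. Then $Y$ is a direct sum of cyclic $F[\theta]$-modules $Y_i$ such that $L=\bigoplus(L\cap Y_i)$.
\end{lemma}
\emph{Proof.} This is clear if $\theta$ is scalar, and also if $\theta$ is not scalar and $\dim Y=2$. In the remaining case it is enough, by induction, to find a non-trivial $\theta$-stable decomposition of $Y$ which splits $L$.

Write $L=\bigoplus I_ju_j$, and let $(f_j)$ be the dual basis of $(u_j)$. Then $L$ is the directed union of the free modules $L_a=\bigoplus Oa_ju_j$ with $0\neq a_j\in I_j$. Fix $a$. Choose $\lambda\in F$ such that the matrix of $\theta'=\lambda(\theta-f_1(\theta u_1))$ in the basis $(a_ju_j)$ has entries in $O$, one of which is a unit. The minimal polynomial of $\theta'$ is quadratic with coefficients in $O$.

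Suppose that the entry in position $(i,j)$ is a unit, with $i\neq j$. Put $x=a_ju_j$ and $f=a_i^{-1}f_i$. As $f(x)=0$, the matrix of the forms $f,f\theta'$ on the vectors $x,\theta'x$ is invertible over $O$. So $L_a$ is split by the $\theta$-stable decomposition
\[Y=(Fu_j+F\theta u_j)\oplus(\ker f_i\cap\ker f_i\theta).\]
If there is no such entry, the reduction of $\theta'$ is diagonal, with a zero and a non-zero eigenvalue. By Hensel's lemma $\theta'$ has two eigenvalues in $O$ whose difference is a unit. So $L_a$ is split by the two eigenspaces of $\theta$.

Only finitely many decompositions of $Y$ have appeared. One of them splits a cofinal family of the $L_a$, and hence splits $L$. \qed

\bigskip
As in the work of Lady \cite{Lad} and in \cite{Cou10}, we use representations of a hereditary algebra. There they describe modules up to quasi-isomorphism; we shall add lattices in order to describe them up to isomorphism.

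Let $Q$ be an infinite field and $A$ a finite product of finite field extensions of $Q$. An \textit{$A$-space} $G=(V\to Y)$ is a $Q$-linear map from a finite-dimensional space $V$ to an $A$-module $Y$ generated by its image. A morphism is a commutative square which is $A$-linear on $Y$; it is determined by its action on $V$. The Krull--Schmidt theorem holds for $A$-spaces. With $F$ running over the field factors of $A$, put
\[\mathsf I=(Q\to0),\qquad\mathsf E=(Q\subseteq A),\qquad\mathsf S_F=(F\subseteq F).\]
Then
\begin{equation}\label{E:hom}
\Hom(\mathsf E,G)=V,\qquad\Hom(G,\mathsf S_F)=\Hom_A(Y,F).
\end{equation}

If $\dim A=3$, we can write $A=Q[x]$. Let $f=t^3+\gamma t^2+\gamma't+\gamma''$ be the minimal polynomial of $x$, and put
\[\delta=f/(t-x)=t^2+(x+\gamma)t+(x^2+\gamma x+\gamma'),\qquad\Lambda=A[t]/(\delta).\]
Let $y$ be the class of $t$ in $\Lambda$. The elements $1,y,y^2$ are independent over $Q$ and $f(y)=0$, so $Q[y]\cong A$. We put
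\[\mathsf T=(Q+Qx\subseteq A),\qquad\mathsf N=(Q[y]\subseteq\Lambda).\]
The primitive idempotents of $Q[y]$ give a decomposition $\mathsf N=\bigoplus_F\mathsf N_F$.

\begin{lemma}\label{L:list} The following hold.
\begin{enumerate}
\item If $\dim A\ge4$, there are indecomposable $A$-spaces with $\dim V$ arbitrarily large.
\item If $\dim A=2$, the indecomposable $A$-spaces are $\mathsf I$, $\mathsf E$ and the $\mathsf S_F$. Moreover $\Hom(\mathsf S_F,\mathsf E)=0$.
\item If $\dim A=3$, they are $\mathsf I$, $\mathsf E$, $\mathsf T$, the $\mathsf N_F$ and the $\mathsf S_F$. Moreover $\End(\mathsf N)=Q[y]$, and $\Hom(\mathsf N,\mathsf T)$ generates the $A$-module $\Hom_A(\Lambda,A)$.
\end{enumerate}
\end{lemma}
\emph{Proof.} The maps $V\to Y$, without the generation condition, are the representations of a star-shaped species with centre $Q$ and with the fields $F$ at the ends. All the indecomposable ones are $A$-spaces, except for the $(0\to F)$. By \cite{DlRi} a species has finitely many indecomposable representations if and only if its diagram is Dynkin, and then they correspond bijectively to the positive roots. Here the diagram is Dynkin exactly when $\dim A\le3$. A finite-dimensional algebra of infinite representation type has indecomposable modules of unbounded dimension \cite{Roi}. This proves (1).

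Let $A$ have $s$ factors. For $\dim A=2$ the diagram is $B_2$ or $A_3$, with $4$ or $6$ positive roots. For $\dim A=3$ it is $G_2$, $B_3$ (or $C_3$), or $D_4$, with $6$, $9$ or $12$ positive roots. So there are $2+s$, respectively $3+2s$, indecomposable $A$-spaces.

Clearly $\mathsf I$, $\mathsf E$ and $\mathsf T$ have endomorphism ring $Q$, and $\End(\mathsf S_F)=F$. The kernel of $A\otimes_QQ[y]=A[t]/(f)\to\Lambda$ is $A\delta$, and $x\delta=t\delta$ in $A[t]/(f)$. If $\varphi\in\End(\mathsf N)$, then $(1\otimes\varphi)\delta=g(x)\delta=g(t)\delta$ for some polynomial $g$ over $Q$. The coefficients of $\delta$ are independent over $Q$, so $\varphi$ is multiplication by $g(y)$. Hence the $\mathsf N_F$ are indecomposable. They are distinguished from each other by the kernel of $A\otimes V\to Y$, which is isomorphic to $F$. The ratio $\dim_QY/\dim_QV$ is $0,1,3/2,2,3$ for $\mathsf I,\mathsf S_F,\mathsf T,\mathsf N_F,\mathsf E$ in case (3), and $0,1,2$ for $\mathsf I,\mathsf S_F,\mathsf E$ in case (2). So the lists have no repetitions, and are therefore complete.

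The image of a morphism $\mathsf S_F\to\mathsf E$ is an ideal of $A$ contained in $Q$, hence zero. Finally let $h:\Lambda\to A$ be the coefficient of $y$ in the basis $1,y$. It maps $1,y,y^2$ to $0,1,-x-\gamma$. So $h$ and $z\mapsto h(yz)$ are morphisms $\mathsf N\to\mathsf T$, and they form a basis of $\Hom_A(\Lambda,A)$. \qed

\bigskip
Until the end of the proof of proposition~\ref{P:prufer}, $R$ is a semilocal Pr\"ufer domain with $d(R)<\infty$. Suppose that it is not a field. By theorem~\ref{T:known} we can fix a finite set $\Sigma$ of primes, containing $0$, the maximal ideals and any finitely many prescribed primes, such that:
\begin{itemize}
\item the largest prime contained in two members of $\Sigma$ belongs to $\Sigma$;
\item $R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$ is almost maximal if $\mathfrak p\subset\mathfrak q$ are consecutive in $\Sigma$.
\end{itemize}
Let $P_1,\dots,P_s$ be the minimal non-zero members of $\Sigma$. Each maximal ideal contains exactly one of them. The valuation domains $R_{P_c}$ are almost maximal and pairwise independent. Let $W_c$ be the completion of $R_{P_c}$ and $Q_c$ its quotient field. We put
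\[e_c=[Q_c:Q],\qquad e=e_1+\dots+e_s,\qquad D_c=R/P_c,\]
and we denote by $O_c$ the inverse image of $D_c$ in $W_c$. Then
\begin{equation}\label{E:d}
d(R)=\sum_c e_c\,d(D_c).
\end{equation}
If $d(D_c)=1$, then $O_c$ is a maximal valuation domain.

If $e=1$, then $R=O_1$, and lemma~\ref{L:lift} allows us to pass to $D_1$, whose set $\Sigma$ is smaller. This changes neither $d$, $\Delta$, $\fr$ nor the number of maximal ideals. If $d(R)\geq2$, finitely many such steps lead to a ring with $e\ge2$. We call it the \textit{reduction} of $R$. It has the form $R/P_0$, where $P_0$ lies in every maximal ideal and $R_{P_0}$ is maximal.

A \textit{lattice} in a finite-dimensional $Q_c$-space is a full $O_c$-submodule $L$ containing no $Q_c$-line. Full submodules are open, since $O_c$ contains the maximal ideal $\mathfrak n$ of $W_c$. Lattices are also bounded: $W_cL$ is a direct sum of modules of rank one, and none of these is $Q_c$ because $\mathfrak nW_cL\subseteq L$. Lifts are lattices.

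We treat modules and pairs together and call them \textit{objects}. For modules we take $A=\prod Q_c$, and for pairs $A=\prod Q_c\times Q$. Given a full submodule $M$ of $V$, let $U_c$ be the largest $Q_c$-subspace of $O_cM\subseteq Q_c\otimes V$, and put
\[Y_c=(Q_c\otimes V)/U_c,\qquad L_c=O_cM/U_c.\]
The \textit{$A$-space of the object} is $G=(V\to\prod Y_c)$ for a module, and $G=(V\to\prod Y_c\times V/X)$ for a pair. The algebra $\mathcal E_c=Q_c\otimes_Q\End(G)$ acts on $Y_c$.

\begin{lemma}\label{L:glue} The objects form a category equivalent to that of all systems $(G,(L_c))$, where $G$ is an $A$-space and $L_c$ is a lattice in $Y_c$ for $1\le c\le s$. If $g_c$ is a unit of $\mathcal E_c$ for each $c$, then $(G,(g_cL_c))\cong(G,(L_c))$.
\end{lemma}
\emph{Proof.} Put $R_c=O_c\cap Q$. This ring is the intersection of the $R_{\mathfrak m}$ with $\mathfrak m\supseteq P_c$, so $M=\bigcap R_cM$. The subgroup $R_cM$ is open in $V$ for the topology of $R_{P_c}$, and its closure in $Q_c\otimes V$ is $O_cM$. Hence $V\cap O_cM=R_cM$, and $M$ is recovered from the $O_cM$.

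Conversely, let $M_c$ be a full $O_c$-submodule of $Q_c\otimes V$ for each $c$. By the approximation theorem \cite[Theorem 2.4.1]{EnPr}, $V$ is dense in $\prod Q_c\otimes V$. So $M=V\cap\prod M_c$ is dense in the open set $\prod M_c$. It follows that $M$ is full and that $O_cM=M_c$. Thus a linear map respects modules $M$ if and only if it respects all the $O_cM$, that is, the $U_c$ and the $L_c$. This proves the first assertion.

Since $L_c$ is open and bounded, the units $h$ of $\mathcal E_c$ with $hL_c=g_cL_c$ form a non-empty open set. By approximation some $g\in\End(G)$ belongs to all these sets. It is the required isomorphism. \qed

\bigskip
In applying this lemma we use the fact that units lift along surjections of finite-dimensional algebras. The next lemma is a version of the classical construction of large indecomposable modules from a Jordan block.

\begin{lemma}\label{L:eps} Suppose that $d(R)\geq2$, and let $Q[\varepsilon]$ be the ring of dual numbers. For every $n\geq 1$ there is a full $R$-submodule $H$ of $Q[\varepsilon]^n$ which is stable under no idempotent of $M_n(Q[\varepsilon])$ other than $0$ and $1$.
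\end{lemma}
\emph{Proof.} Suppose $e=1$. By induction on $|\Sigma|$ there is such a module $H'$ for $D_1$. Let $H$ be its inverse image in $W_1[\varepsilon]^n$. An idempotent preserving $H$ preserves $W_1H=W_1[\varepsilon]^n$. Its reduction preserves $H'$, so it is $0$ or $1$. By Nakayama's lemma the idempotent itself is $0$ or $1$.

Suppose $e\geq2$. Take $a\in A\setminus Q$, where $A=\prod Q_c$, and let $J$ be the nilpotent Jordan block of size $n$. Put $V=Q[\varepsilon]^n$ and $U=(1+\varepsilon aJ)A^n\subseteq A\otimes V$. By lemma~\ref{L:glue} there is a module $H$ whose $A$-space is $V\to(A\otimes V)/U$. If $\varphi_0+\varepsilon\varphi_1$ preserves $H$, with $\varphi_i\in M_n(Q)$, then it preserves $U$. This means that $\varphi_1=a(J\varphi_0-\varphi_0J)$. As $a\notin Q$, we get $\varphi_1=0$ and $\varphi_0\in Q[J]$, and $Q[J]$ is a local ring. \qed

\begin{lemma}\label{L:three} Suppose that $\dim A=3$. (So the objects are modules and $e=3$, or they are pairs and $e=2$.)
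\begin{enumerate}
\item If $d(D_c)=1$ for every $c$, then the $A$-space of an indecomposable object is $\mathsf I$, $\mathsf E$, $\mathsf T$, some $\mathsf S_F$, or a summand of $\mathsf N$. Some indecomposable object has $A$-space $\mathsf N$.
\item Otherwise there are indecomposable objects of arbitrarily large rank.
\end{enumerate}
\end{lemma}
\emph{Proof.} Put $\Lambda_c=Q_c\otimes_A\Lambda$. This is a two-dimensional $Q_c$-algebra generated by $y$.

(1) Let $(G,(L_c))$ be indecomposable, and write $G=\mathsf I^r\oplus G_1\oplus G_2\oplus G_3\oplus G_4$. Here $G_1,\dots,G_4$ are direct sums of copies of $\mathsf E$, of the $\mathsf N_F$, of $\mathsf T$ and of the $\mathsf S_F$, in this order. Fix $c$, and let $Y_c=Y^1\oplus\dots\oplus Y^4$ be the corresponding decomposition. By \eqref{E:hom} and lemma~\ref{L:list}(3), the map
\[Q_c\otimes\Hom(G_i,G_j)\longrightarrow\Hom_{Q_c}(Y^i,Y^j)\]
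is onto if $i\le j$ and $(i,j)\neq(2,2)$. For $i=j=2$ its image is $\End_{\Lambda_c}(Y^2)$, because $G_2$ is a summand of a power of $\mathsf N$.

The intersections of $L_c$ with the subspaces $\bigoplus_{j\ge i}Y^j$ form a chain of pure submodules, which splits since $O_c$ is maximal. So there is a map $\nu$ with $\nu(Y^i)\subseteq\bigoplus_{j>i}Y^j$ such that $(1+\nu)L_c$ is the direct sum of its intersections with the $Y^i$. By the above, $1+\nu$ is induced by a unit of $\mathcal E_c$. This holds for every $c$, so lemma~\ref{L:glue} shows that $G$ is one of $\mathsf I^r,G_1,\dots,G_4$.

If $G=G_4$, only one $\mathsf S_F$ occurs, since different ones contribute to different factors of $Y$. Hence, if $G\neq G_2$, then $G=B^n$ with $B$ one of $\mathsf I,\mathsf E,\mathsf T,\mathsf S_F$. Each copy of $B$ contributes at most one dimension to $Y_c$, and every automorphism of $Y_c$ is induced by a unit of $\mathcal E_c$. As each $L_c$ is a direct sum of modules of rank one, lemma~\ref{L:glue} gives $n=1$.

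Let $G=G_2$. Write $G=G'\oplus G''$, where $G'$ contains exactly once each $\mathsf N_F$ occurring in $G$, and accordingly $Y_c=Y'_c\oplus Y''_c$. Then $Y'_c$ is a summand of $\Lambda_c$ with the same annihilator as $Y_c$. By lemma~\ref{L:quad}, $L_c$ is split by a decomposition of $Y_c$ into cyclic projective $\Lambda_c$-modules. The sum of some of these pieces is isomorphic to $Y'_c$. Indeed, if a piece is isomorphic to $\Lambda_c$, we take it. If not, any non-zero piece is a factor of $\Lambda_c\cong Q_c\times Q_c$, and we take one piece of each isomorphism class. By the Krull--Schmidt theorem, a $\Lambda_c$-automorphism of $Y_c$ carries $L_c$ to a lattice split by $Y'_c\oplus Y''_c$. Lemma~\ref{L:glue} now gives $G''=0$.

For the last assertion take $G=\mathsf N$, and choose $L_c$ stable under no non-trivial idempotent of $\Lambda_c$. (If $\Lambda_c=Q_c\times Q_c$, take the elements of $O_c\times O_c$ whose components have the same residue.) An idempotent endomorphism $\eta\in Q[y]$ then has image $0$ or $1$ in each $\Lambda_c$. If some $e_c>1$, the map $Q[y]\to\Lambda_c$ is injective. Otherwise $Q[y]\cong Q^3$ and $s\geq2$, and the maps to $\Lambda_1$ and $\Lambda_2$ omit the first and the second coordinate respectively. In both cases $\eta$ is $0$ or $1$.

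(2) Let $d(D_c)\geq2$, let $\mathfrak n$ be the maximal ideal of $W_c$ and put $k=W_c/\mathfrak n$. A small enough non-zero scalar multiple $\theta$ of $y$ in $\Lambda_c$ satisfies $\theta^2\in\mathfrak n+\mathfrak n\theta$. Then $\Gamma=W_c+W_c\theta$ is a ring with $\Gamma/\mathfrak n\Gamma=k[\varepsilon]$. Take $G=\mathsf N^n$. Let $L_c$ be the inverse image in $\Gamma^n$ of the module $H$ given by lemma~\ref{L:eps} for $D_c$, and choose the other lattices arbitrarily.

An idempotent endomorphism of this object acts on $Y_c=\Lambda_c^n$ by a matrix over $\Lambda_c$. This matrix preserves $W_cL_c=\Gamma^n$, and its reduction preserves $H$. So it is $0$ or $1$. Hence one indecomposable summand carries the whole of $Y_c$, and its rank is at least $2n$. \qed

\begin{lemma}\label{L:Delta} The following hold.
\begin{enumerate}
\item If $d(R)=1$, then $\Delta(R)=\{(1,0),(0,1)\}$.
\item If $d(R)=2$, then $(2,1)\in\Delta(R)\subseteq\{(a,b)\mid a\le2,\ b\le1\}\cup\{(0,2)\}$. Moreover some pair of type $(2,2)$ has no summand of type $(0,b)$ with $b>0$.
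\item If $d(R)\geq3$, then $\Delta(R)$ is infinite.
\end{enumerate}
\end{lemma}
\emph{Proof.} In case (1), $X\cap M$ is pure in $M$, hence a summand, and the assertion follows. In the other cases lemma~\ref{L:lift} allows us to replace $R$ by its reduction, so that $\dim A=e+1\geq3$.

If $d(R)\geq3$, then by \eqref{E:d} either $e\geq3$, or $e=2$ and some $d(D_c)\geq2$. We apply lemmas~\ref{L:list}(1) and \ref{L:glue} in the first case, and lemma~\ref{L:three}(2) in the second.

If $d(R)=2$, lemma~\ref{L:three}(1) applies. Pairs with $A$-space $\mathsf I,\mathsf E,\mathsf T,\mathsf N$ have the types $(0,1)$, $(1,0)$, $(1,1)$, $(2,1)$. For $\mathsf S_F$ the type is $(1,0)$ if $F$ is the last factor of $A$, and $(0,e_c)$ if it is the factor $Q_c$. Any pair with $A$-space $\mathsf T^2$ has the last property in (2). \qed

\bigskip
The next lemma is the reason for introducing pairs. Suppose that $e=2$, and write the $A$-space of a module $M$ as $\mathsf I^r\oplus\mathsf E^\alpha\oplus\bigoplus_c\mathsf S_{Q_c}^{\beta_c}$. We call $r,\alpha,\beta_c$ the \textit{invariants} of $M$. The rank of $M$ is $r+\alpha+\sum e_c\beta_c$. Let $Z_c\subseteq Y_c$ be the contribution of $\mathsf S_{Q_c}^{\beta_c}$. Then $(L_c,Z_c)$ is a pair over $O_c$ of type $(\alpha,\beta_c)$.

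\begin{lemma}\label{L:two} Suppose that $e=2$. Every integer $r\geq 0$ and every family of pairs $(L_c,Z_c)$ of types $(\alpha,\beta_c)$, the $L_c$ being lattices, arise from a module $M$. A module $M$ has a summand with invariants $r',\alpha',\beta'_c$ if and only if $r'\le r$ and each $(L_c,Z_c)$ has a summand of type $(\alpha',\beta'_c)$.
\end{lemma}
\emph{Proof.} The first assertion follows from lemma~\ref{L:glue}. Since $\Hom(\mathsf S_F,\mathsf E)=0$, morphisms respect the $Z_c$. So a decomposition of $M$ decomposes the pairs.

Conversely, by \eqref{E:hom} the image of $\mathcal E_c$ in $\End(Y_c)$ is the whole stabilizer of $Z_c$. Write $G=G'\oplus G''$, where $G'$ has the multiplicities $r',\alpha',\beta'_c$. Some automorphism of $(Y_c,Z_c)$ carries the given decomposition of the pair to the one induced by $G'\oplus G''$. We conclude by lemma~\ref{L:glue}. \qed

\bigskip
\emph{Proof of proposition~\ref{P:prufer}.} If $d(R)=1$, then $R$ is a maximal valuation domain. Otherwise we first compute $\fr$ for the reduction, so we assume $e\geq2$.

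If $e\geq4$, then $\fr(R)=\infty$ by lemmas~\ref{L:list} and \ref{L:glue}. If $e=3$, then \eqref{E:d} and lemma~\ref{L:three} give $\fr(R)=3$ when $d(R)=3$, and $\fr(R)=\infty$ otherwise.

Let $e=2$. We use lemmas~\ref{L:Delta} and \ref{L:two}. By lemma~\ref{L:lift} the indecomposable pairs $(L_c,Z_c)$ have exactly the types in $\Delta(D_c)$. If some $d(D_c)\geq3$, their ranks are unbounded, and $\fr(R)=\infty$. Note that $d(R)\geq4$ in this case. So assume that $d(D_c)\le2$ for all $c$.

If $s=1$, then $\fr(R)=\max\{a+2b\mid(a,b)\in\Delta(D_1)\}$. This is $2$ if $d(D_1)=1$, and $4$ if $d(D_1)=2$.

Let $s=2$, with $d(D_1)\geq d(D_2)$, and let $M\not\cong Q$ be indecomposable, so that $r=0$. Decompose its two pairs into indecomposable pieces. A piece of type $(0,b)$ gives a summand of $M$ of rank $b\le d(D_1)$. If there is no such piece, then $\alpha>0$ and all pieces have types $(a,b)$ with $a\in\{1,2\}$ and $b\le1$. If both pairs have a piece with $a=1$, these two pieces give a summand of $M$. If not, one pair has a piece with $a=2$. The other has either a piece with $a=2$ or two pieces with $a=1$, and again we get a summand. Thus the rank of $M$ is at most $2+1+2=5$. If $d(D_2)=1$, the pieces taken from the second pair have type $(1,0)$, and the rank is at most $3$. If also $d(D_1)=1$, it is $1$.

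These bounds are attained. If $d(D_1)=2$, take $r=0$ and the first pair indecomposable of type $(2,1)$. With a second pair of type $(2,0)$ we get an indecomposable module of rank $3$. If $d(D_2)=2$, take for the second pair a lift of the pair of type $(2,2)$ in lemma~\ref{L:Delta}(2). The module has rank $5$. In any decomposition of it into two summands, one has $\alpha'=\beta'_1=0$. Then $\beta'_2=0$ by the choice of the second pair, so this summand is zero.

By \eqref{E:d} this proves (1), (2) and (3). It also shows that, when $d(R)\geq4$, $\fr(R)$ is finite only if the reduction $R/P_0$ has $e=2$ and $d(D_c)=2$ for all $c$. The value is then $4$ if $s=1$, and $5$ if $s=2$. It remains to identify these two situations with (4) and (5).

In the first situation the inverse image of $P_1$ in $R$ satisfies (4). Conversely, given (4), take $P\in\Sigma$. Then $P_0$ is strictly contained in $P$, because $R_P$ is not maximal. So the reduction has $s=1$, and $e$ divides $d(R_P)=2$. As $d(R)=4$, we are in the first situation.

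In the second situation the quotient field of $R/P_0$ is henselian for two independent valuations. By F.~K.~Schmidt's theorem it is separably closed, so the residue fields of $W_1$ and $W_2$ are algebraically closed \cite[Theorems 4.4.1 and 3.2.11]{EnPr}. They have no proper finite extension. Hence the localizations of $D_c$ are maximal, and $D_c$ has two maximal ideals. The four localizations of $R$ then satisfy (5). Conversely, given (5), write $B_1B_2=R_{\mathfrak q}$ and $B_3B_4=R_{\mathfrak q'}$. We may take $\Sigma$ to consist of $0$, the largest prime contained in $\mathfrak q\cap\mathfrak q'$, the primes $\mathfrak q$ and $\mathfrak q'$, and the maximal ideals. This gives the second situation. \qed

\bigskip
We can now solve the two problems.

\begin{theorem}\label{T:bounded} An integrally closed domain $R$ is of bounded torsion-free type if and only if it is a semilocal Pr\"ufer domain of one of the five kinds listed in proposition~\ref{P:prufer}. The values of $\fr$ on integrally closed domains are exactly $1,2,3,4,5$ and $\infty$.
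\end{theorem}
\emph{Proof.} Let $\fr(R)<\infty$, and let $S$ be the intersection of $t$ pairwise incomparable valuation overrings. Then $\fr(S)<\infty$, and $d(S)<\infty$ by theorem~\ref{T:known}(1). Proposition~\ref{P:prufer} gives $t\le d(S)\le4$. So $R$ has at most four minimal valuation overrings. Every valuation overring contains a minimal one, so $R$ is their intersection. Hence proposition~\ref{P:prufer} applies to $R$. It also gives the converse.

By \cite[Example 6]{FaZa}, which extends a construction of Nagata, there are valuation domains with $d(R)=2$, with $d(R)=3$, and with $d(R_P)=d(R/P)=2$ for some prime $P$. It remains to realize case (5). The Hahn series field $K=\mathbb C((t^{\mathbb Q}))$ is algebraically closed of cardinality $2^{\aleph_0}$, so $K\cong\mathbb C$. Its valuation ring $W$ is maximal of rank one. Let $\sigma$ be an automorphism of $K$ with $\sigma(t)=t^{-1}$. Then $W$ and $\sigma W$ are incomparable. Their residue fields are isomorphic to $K$, so each has two distinct maximal valuation domains of rank one. The four inverse images satisfy (5). \qed

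\begin{theorem}\label{T:D} An integral domain $R$ with quotient field $Q$ has property D if and only if one of the following conditions holds:
\begin{enumerate}
\item $Q$ is a linearly compact $R$-module and every finitely generated ideal of $R$ is generated by two elements.
\item $R$ is the intersection of two maximal valuation domains of $Q$.
\end{enumerate}
\end{theorem}
\emph{Proof.} By propositions~\ref{P:local} and \ref{P:prufer} we only have to show that a non-local domain $R$ with property D satisfies (2). Its integral closure has at most two maximal ideals, by \cite{Mat2} or theorem~\ref{T:bounded}. So $R$ has exactly two, $\mathfrak m_1$ and $\mathfrak m_2$. Put $R_i=R_{\mathfrak m_i}$. By proposition~\ref{P:local} and lemma~\ref{L:W}, the integral closure $W_i$ of $R_i$ is a maximal valuation domain. By symmetry it suffices to prove that $R_1=W_1$.

The primes of $R_i$ form a chain, so there is a largest prime $\mathfrak p$ in $\mathfrak m_1\cap\mathfrak m_2$, and $R_1R_2=R_{\mathfrak p}$. Let $M_1$ and $M_2$ be full submodules of $Q^2$, over $R_1$ and $R_2$ respectively, with $(M_1)_{\mathfrak p}=(M_2)_{\mathfrak p}$. Then the localizations of $M_1\cap M_2$ at the maximal ideals are $M_1$ and $M_2$. As $M_1\cap M_2$ decomposes,
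\begin{equation}\label{E:idem}
\text{some idempotent of rank one in $M_2(Q)$ preserves both modules.}
\end{equation}

Let $k$ be the residue field of $R_{\mathfrak p}$. Given a finitely generated full $R_{\mathfrak p}$-submodule $F$ of $Q^2$ and a subspace $U$ of $F/\mathfrak pF$, choose a basis of a complement of $U$. Let $F_i(U)$ be the inverse image in $F$ of the $R_i$-module generated by $U$ and this basis. Then $F_i(U)_{\mathfrak p}=F$. Since $R_i/\mathfrak pR_i\neq k$, $U$ is the largest $k$-subspace of $F_i(U)/\mathfrak pF$. So every endomorphism of $F_i(U)$ preserves $F$ and $U$.

We show first that $R_{\mathfrak p}$ is a valuation domain. If not, it is not integrally closed, by lemma~\ref{L:W}, so it has a proper module-finite overring $S$. By the two-generator property $S/\mathfrak pS=k\oplus k\theta$ for some $\theta$. Take $F=S^2$, and let $J$ be the nilpotent Jordan block of size $2$. Apply \eqref{E:idem} to $F_1(k^2)$ and $F_2((\theta+J)k^2)$. The idempotent is a matrix over $S$. Its reduction preserves $k^2$, so it has entries in $k$. It also preserves $(\theta+J)k^2$, so it commutes with $J$. Hence the reduction is $0$ or $1$, and by Nakayama's lemma so is the idempotent. This is a contradiction.

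Now $W_1\subseteq R_{\mathfrak p}$, and $P=\mathfrak pR_{\mathfrak p}$ is a prime ideal of $W_1$. Put $D=R_1/\mathfrak pR_1$ and $F=R_{\mathfrak p}^2$. For a line $\ell$ of $k^2$, apply \eqref{E:idem} to $R_1^2$ and $F_2(\ell)$. We find that $\ell$ is the image or the kernel of an idempotent matrix over the local ring $D$. So $\ell$ is spanned by a vector of $D^2$ with a unit coordinate. As $\ell$ is arbitrary, $D$ is a valuation domain of $k$. Since $W_1/P$ is integral over $D$, we get $W_1=R_1+P$.

Suppose that $W_1\neq R_1$. Then $W_1/R_1$ is a non-zero quotient of $P$, so it is divisible by every element of $R_1\setminus P$. Hence $(R_1:W_1)\subseteq P$. Consequently every endomorphism of $R_1\oplus W_1$ reduces to a matrix over $D$ which preserves the line $k(0,1)$. Let $a$ be a non-zero non-unit of $D$, and apply \eqref{E:idem} to $R_1\oplus W_1$ and $F_2(k(a,1))$. The reduced idempotent must be the projection onto one of the lines $k(0,1)$, $k(a,1)$ along the other. Neither projection preserves $D^2$, since $(1,0)=a^{-1}(a,1)-a^{-1}(0,1)$. This contradiction shows that $R_1=W_1$. \qed

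\bigskip
Condition (1) covers many domains which are neither noetherian nor integrally closed. For instance, let $D$ be a maximal valuation domain with quotient field $k\neq D$, and put $R=D+t^2k[[t]]$. The field $k((t))$ has rank two over the maximal valuation domain $D+t^2k[[t^2]]\subseteq R$, so it is linearly compact over $R$. The ring $W=D+tk[[t]]$ is a valuation domain and $W/R\cong k$ is uniserial, which gives the two-generator property.

We do not classify the domains with $1<\fr(R)<\infty$ which are not integrally closed. Theorem~\ref{T:bounded} applies to their integral closures, so they have at most four maximal ideals. For valuation domains it gives the following answer to the problem of V\'amos.

\begin{corollary} A valuation domain $R$ is of bounded torsion-free type if and only if $d(R)\le3$, or $d(R)=4$ and $d(R/P)=2$ for some prime ideal $P$. In that case $\fr(R)=d(R)$.
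\end{corollary}
\emph{Proof.} Case (5) of proposition~\ref{P:prufer} does not occur for a local ring, and $d(R)=d(R_P)d(R/P)$. \qed

\end{document}
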